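# Ramification of Regularized Quantum Differential Operators of Fano Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golyshev conjectured that the regularized quantum differential operator of a Fano manifold is extremal or of low ramification. We prove this, in every dimension, for Fano manifolds with generically semisimple small quantum cohomology, for their Fano complete intersections of nef divisors, and for Fano zero loci of polynomial tautological bundles on products of Grassmannians. The operator is always irreducible. In odd dimension it is extremal. In even dimension its ramification defect is at most the number of primitive ambient classes of middle degree, and this bound is attained. The main step is the complete reducibility of the corresponding quantum connections.

## 1 Introduction and results

The programme of classifying Fano manifolds through mirror symmetry [CCGGK] rests on an observation of Golyshev: the differential equations which govern their quantum periods are very little ramified. The observation is supported by extensive computations in dimension at most four. In this paper we derive it from the hard Lefschetz theorem, for a class of manifolds which contains the standard constructions in all dimensions.

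We first recall the objects involved. Let $X$ be a Fano manifold of dimension $n\ge1$. Its *quantum period* and *regularized quantum period* are
$$G_X(t)=\sum_{k\ge0}p_kt^k,\qquad \widehat G_X(t)=\sum_{k\ge0}k!\,p_kt^k,$$
where $p_0=1$, $p_1=0$, and $p_k=\sum_{-K_X\cdot d=k}\langle \mathrm{pt}\,\psi^{k-2}\rangle_{0,1,d}$ for $k\ge2$. The *regularized quantum differential operator* $L_X$ is the operator of lowest order annihilating $\widehat G_X$. Its solutions form a complex local system $\mathbb V_X$ on the complement of a finite set $Z\subset\mathbb P^1$. If $T_s$ is the local monodromy at $s$, the *ramification defect* is
$$\operatorname{def}(X):=\sum_{s\in Z}\operatorname{rank}(T_s-\mathbb 1)-2\operatorname{rank}\mathbb V_X .$$
It is non-negative when $\mathbb V_X$ is irreducible and non-trivial. If moreover it vanishes, $\mathbb V_X$ is called *extremal*.

Golyshev's conjecture, as recorded in [CKP], says that the Picard–Fuchs operator of a Laurent polynomial mirror to $X$, which by definition is $L_X$, is extremal or of low ramification. Extremality holds for all Fano threefolds [CCGGK]. Among the 35 fourfolds of index greater than one, 24 were found to be extremal and 11 to have defect one [CGKS]. The defect was computed for 575 of the 738 operators of four-dimensional toric complete intersections, and it lies between 0 and 3 [CKP]. These results were obtained case by case.

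### 1.1 Results

Our results are described at points 1, 2 and 3 below. For a Fano manifold $Y$ we say that the small quantum cohomology is *generically semisimple* if the small quantum product on $\bigoplus_kH^{k,k}(Y)$ is semisimple for some value of the Kähler parameters. This holds for toric Fano manifolds [Ir, OT], for (co)minuscule homogeneous spaces [CMP], and for products of these.

**1. Complete reducibility at semisimple points** (cf. Section 3).

**Theorem 1.1.** *If the small quantum cohomology of $Y$ is generically semisimple, then the quantum $D$-module of $Y$ is a direct sum of simple modules.*

**2. Passage to complete intersections** (cf. Section 4). The quantum cohomology of a complete intersection is usually not semisimple. Complete reducibility, however, is inherited.

**Theorem 1.2.** *Let $\ell_1,\dots,\ell_r$ be nef integral divisor classes on $Y$, with non-zero product and with $c_1(Y)-\sum\ell_j$ ample. If the quantum $D$-module of $Y$ is semisimple, so is the reduced twisted module $M(Y;\ell)$ of Section 2.2.*

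**3. Ramification** (cf. Sections 5–7). Let $X$ be a connected smooth zero locus of a regular section of a vector bundle $E$ on a Fano manifold $Y$, with $c_1(Y)-c_1(E)$ ample. Put
$$b_k:=\dim\, c_{\rm top}(E)\cup H^{k,k}(Y).$$
The case $E=0$, $X=Y$ is allowed.

**Theorem 1.3.** *Suppose that one of the following holds:*

* *(a) the small quantum cohomology of $Y$ is generically semisimple, and $E$ is a sum of nef line bundles;*
* *(b) $Y$ is a product of Grassmannians, and $E$ is obtained from the duals of the tautological subbundles by a polynomial representation.*

*Then:*

1. *$L_X$ is Fuchsian, and $\mathbb V_X$ is irreducible and non-trivial.*
2. *The monodromy at $t=0$ is unipotent. It has exactly one Jordan block of size $n$, and all other blocks have sizes $n-2,n-4,\dots$.*
3. *If $n$ is odd, $\mathbb V_X$ is extremal.*
4. *If $n$ is even, $\operatorname{def}(X)\le b_{n/2}-b_{n/2-1}$.*

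In particular, within this class the quantum period determines the dimension. The theorem applies to all the operators of [CKP], including the 163 whose ramification was not computed there. The bound in point 4 is attained, with arbitrarily large values (Section 8).

**Remark 1.4.** We do not prove Golyshev's conjecture for every Fano manifold. We show that points 1–4 hold whenever the quantum connection of $X$ is completely reducible (Corollary 5.3). Whether this is always the case is left open.

**Remark 1.5.** The passage from the quantum connection to $L_X$ by Fourier transform is due to Golyshev [Go]. The expectation that primitive classes of middle degree account for the defect has circulated with his conjecture, and we claim no credit for it.

For toric ambient spaces, reduced quantum $D$-modules were related to intersection cohomology and to pure twistor modules by Reichelt and Sevenheck [RS] and Mochizuki [Mo2]. This gives a route to complete reducibility in the toric case through mirror symmetry. Our argument uses no mirror. The degree count of Section 3 is of the kind familiar from Simpson's partial opers [Si]. Section 4 adapts the principle, used by Katz [Ka] and by Loeser and Sabbah [LS], that multiplying a Mellin transform by a $\Gamma$-factor preserves irreducibility up to degenerate constituents.

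### 1.2 Plan of the paper

Section 2 fixes notation and states the results which we quote. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. In Section 5 we express the defect in terms of Jordan blocks. Sections 6 and 7 contain the two cases of Theorem 1.3. In Section 8 we compute the defect exactly when the quantum cohomology is semisimple at the anticanonical point. The lemma on Fourier transforms is proved in Appendix A.

## 2 Quantum connections of Fano manifolds

### 2.1 Modules of series

Let $Y$ be a Fano manifold of dimension $m$. Put $H^k:=H^{k,k}(Y,\mathbb C)$ and $H:=\bigoplus_kH^k$. The grading operator $\mu$ acts on $H^k$ by $k-m/2$. Let
$$\Lambda:=H_2(Y,\mathbb Z)/\text{torsion},\qquad \mathcal O:=\mathbb C[\Lambda],\qquad \mathbb T:=\operatorname{Spec}\mathcal O .$$
For $\xi\in H^1$ define the derivation $\theta_\xi q^d=(\xi\cdot d)q^d$. These derivations and $\mathcal O$ generate the ring $D$ of differential operators on $\mathbb T$. A *connection* is a $D$-module which is finitely generated over $\mathcal O$. It is a vector bundle, and its submodules are subbundles.

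Let $A$ be a finite-dimensional space on which $H^1$ acts linearly by commuting nilpotent operators. We denote by $\mathcal S(A)$ the space of formal sums
$$\sum_{d\in\Lambda}a_d\,q^{p+d},\qquad a_d\in A.$$
It is a $D$-module: $q^\delta$ shifts the exponents, and $\theta_\xi$ multiplies $a_d$ by $\xi+\xi\cdot d$.

**Definition 2.1.** A submodule of $\mathcal S(A)$ is *normalized* if it has an $\mathcal O$-basis of the form
$$a_iq^p+(\text{terms with $d$ effective and non-zero}),$$
where $(a_i)$ is a basis of $A$.

**Lemma 2.2.** *Every endomorphism of a normalized module is induced, coefficient by coefficient, by an endomorphism of $A$ commuting with $H^1$. Hence a decomposition $\mathcal M=\bigoplus\mathcal M_\alpha$ comes from an $H^1$-invariant decomposition $A=\bigoplus A_\alpha$, and $A_\alpha$ is spanned by the coefficients of the elements of $\mathcal M_\alpha$.*

*Proof.* The matrix of the basis is invertible over the Novikov ring. An endomorphism is therefore the multiplication by a series $\sum T_dq^d$ with $T_d\in\operatorname{End}A$. Commutation with $\theta_\xi$ gives $(\xi\cdot d+\operatorname{ad}\xi)T_d=0$. Since $\operatorname{ad}\xi$ is nilpotent, $T_d=0$ for $d\neq0$, and $T_0$ commutes with $H^1$. For the last assertion, apply the projectors to the basis of Definition 2.1 and take the coefficient of $q^p$. ∎

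The definition and the lemma apply equally to series $t^N\sum a_kt^k$ in one variable, with $N$ nilpotent on $A$. The solutions of a normalized module are then given by the linear forms on $A$. So it is regular at $t=0$, with unipotent monodromy of the same Jordan type as $N$.

Let $c$ be an ample integral class and $\epsilon\colon\Lambda\to\{\pm1\}$ a character. Define $\kappa\colon\mathbb C^*\to\mathbb T$ by $q^d=\epsilon(d)t^{c\cdot d}$. For a normalized $\mathcal M$, the substitution $q^{p+d}\mapsto\epsilon(d)t^{c+c\cdot d}$ identifies $\kappa^*\mathcal M$ with a normalized module in one variable, with $N=c$.

### 2.2 The quantum $D$-module and its twists

Gromov–Witten classes are algebraic, so the small quantum product $\star_q$ preserves $H$. The *quantum $D$-module* is $M=H\otimes\mathcal O$, with $\theta_\xi$ acting by $\theta_\xi+\xi\star_q$. The fundamental solution
$$S(a)=\sum_dS_d(a)q^{p+d},\qquad S_0(a)=a,\qquad S_d(a)=\sum_i\Big\langle a,\frac{\phi_i}{1-\psi}\Big\rangle_{0,2,d}\phi^i\quad(d\ne0),$$
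where $(\phi_i)$ and $(\phi^i)$ are dual bases of $H$, identifies $M$ with a normalized submodule of $\mathcal S(H)$.

Let $\ell_1,\dots,\ell_r$ be as in Theorem 1.2, and put $e:=\prod\ell_j$ and $c:=c_1(Y)-\sum\ell_j$. Define
$$I(a):=\sum_dS_d(a)\prod_{j=1}^r\prod_{k=1}^{\ell_j\cdot d}(\ell_j+k)\;q^{p+d}.$$
We denote by $M(Y;\ell)$ the submodule of $\mathcal S(eH)$ generated by the series $eI(a)$, $a\in H$. We use the quantum Lefschetz theorem in the following form.

**Theorem 2.3** ([CG, KKP]; see also [IMM]). *There is a product $\star^{\rm tw}$ on $H\otimes\mathcal O$, homogeneous for $\deg q^d=c\cdot d$, whose multiplication operators are self-adjoint for $\int_Ye\,a\,b$. It has a fundamental solution $S^{\rm tw}(a)=aq^p+\cdots$ with*
$$\theta_\xi S^{\rm tw}(a)=S^{\rm tw}(\xi\star^{\rm tw}a),\qquad eS^{\rm tw}(a)=0\ \text{ if }\ ea=0 .$$
*Moreover*
$$I(a)=\exp(f)\,S^{\rm tw}(Ra).\tag{2.1}$$
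*Here $f$ is a linear combination of monomials $q^d$ with $c\cdot d=1$, and $R$ is an $\mathcal O$-linear map such that $R-\mathbb 1$ lowers the cohomological degree.*

*If $X$ is a smooth connected complete intersection of divisors in the classes $\ell_j$, the $H^0$-component of $I(1)$ at $q^d=t^{c\cdot d}$ is $\exp(\alpha t)G_X(t)$ for some constant $\alpha$.*

Formula (2.1) says that the derivatives of the hypergeometric modification of the big $J$-function are tangent to the twisted Lagrangian cone. The form of $f$ and $R$ is forced by homogeneity, because $c$ is ample.

Since $R$ is invertible, $M(Y;\ell)$ is a normalized submodule of $\mathcal S(eH)$. It is isomorphic to $(H/\operatorname{Ann}e)\otimes\mathcal O$, with $\theta_\xi$ acting by $\theta_\xi+\xi\star^{\rm tw}+\theta_\xi(f)$.

Let $\iota$ act on $H^k$ by $(-1)^k$, and let $\tau$ be the translation $q^d\mapsto(-1)^{c\cdot d}q^d$. By homogeneity, $\iota\circ(\xi\star^{\rm tw}_{\tau q})=-(\xi\star_q^{\rm tw})\circ\iota$ and $f\circ\tau=-f$. Therefore the non-degenerate pairing
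$$\langle s,s'\rangle(q):=\int_Ye\cup s(q)\cup\iota s'(\tau q)\tag{2.2}$$
is flat, and
$$M(Y;\ell)^\vee\cong\tau^*M(Y;\ell).\tag{2.3}$$
This includes the case $r=0$, where $e=1$ and $M(Y;\ell)=M$.

### 2.3 Three further known results

**Theorem 2.4** (descent lemma; see [Ca]). *For $k\le(m-r)/2$, multiplication by $c^{\,m-r-2k}$ is an isomorphism $eH^k\to eH^{m-r-k}$.*

**Theorem 2.5** (Mochizuki [Mo1]). *The pull-back of a semisimple algebraic connection on $\mathbb T$ by a morphism $\mathbb C^*\to\mathbb T$ is semisimple.*

This is a case of Kashiwara's conjecture, proved in [Mo1], that the graded nearby cycles of a semisimple holonomic $D$-module are semisimple. Indeed, the graph of the morphism is cut out by successive smooth hypersurfaces, and the nearby cycles of a connection along a smooth hypersurface are its restriction.

**Theorem 2.6** (Chen [Ch]; see also [PS]). *The anticanonical quantum connection of a Fano manifold has unramified exponential type at $t=\infty$. That is, over $\mathbb C((t^{-1}))$ it is a direct sum of regular connections twisted by exponentials $\exp(ut)$, $u\in\mathbb C$.*

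This property passes to subquotients, hence to the connection generated by $G_X$.

## 3 Complete reducibility at semisimple points

In this section $N:=c_1(Y)\cup$. We fix $q_0\in\mathbb T$ such that $(H,\star_{q_0})$ is semisimple, and put $U:=c_1(Y)\star_{q_0}$. The operator $U$ is diagonalizable, but its eigenvalues may coincide. We need the fact that the entries of $\mu$ between coalescing eigenvalues vanish; see [CDG, Section 2.3] and also [GGI]. We recall the proof.

**Lemma 3.1.** *There is $\Gamma\in\operatorname{End}H$ with $\mu=[U,\Gamma]$.*

*Proof.* Let $C_a$ and $\mathcal U$ be the operators of big quantum multiplication by $a$ and by the Euler vector field. They satisfy
$$[\mathcal U,C_a]=0,\qquad \partial_a\mathcal U=C_a+[C_a,\mu].$$
Differentiating the first identity at $q_0$ gives
$$[[C_a,\mu],C_a]+[U,\partial_aC_a]=0 .$$
Work in the basis of idempotents, where $U=\operatorname{diag}(u_i)$, and take for $a$ the $i$-th idempotent. For $j\neq i$ the $(i,j)$-entry reads
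$$\mu_{ij}=(u_i-u_j)(\partial_aC_a)_{ij}.$$
Finally $\mu_{ii}=0$, because $\mu$ is skew-symmetric and the idempotents form an orthogonal basis. ∎

Along the curve $q^d=q_0^d\,t^{c_1\cdot d}$ the quantum connection is
$$t\partial_t+U_t,\qquad U_t=t\cdot t^{-\mu}Ut^{\mu}=\sum_{j\ge0}U_jt^j,\tag{3.1}$$
where $U_0=N$ and $U_j$ has degree $1-j$.

**Proposition 3.2.** *Every subconnection of (3.1) has the form $H'\otimes\mathbb C[t^{\pm1}]$, where $H'\subset H$ is a graded $N$-invariant subspace for which all the maps $N^{m-2k}\colon H'^k\to H'^{m-k}$, $k\le m/2$, are isomorphisms.*

*Proof.* Let $M'(t)\subset H$ be the fibres of a subconnection of rank $\rho>0$. The subspaces $H'(t):=t^\mu M'(t)$ are invariant under
$$t\partial_t+tU-\mu .$$
They define a morphism from $\mathbb P^1$ to the Grassmannian, of some degree $\delta\ge0$. We compare $\delta$ with the trace of $\mu$ on $H':=H'(0)$.

*The point $t=0$.* There is a unique series $P=\mathbb 1+\sum_{j\ge1}P_jt^j$ with $(t\partial_t+U_t)P=P(t\partial_t+N)$. It is determined by
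$$(j+\operatorname{ad}N)P_j=-\sum_{i=1}^jU_iP_{j-i}.$$
By induction, $P_j$ lowers the degree by at most $j-1$. Hence $t^\mu Pt^{-\mu}=\mathbb 1+O(t)$.

The formal subconnections of $t\partial_t+N$ are the constant $N$-invariant subspaces. So $M'(t)=P(t)C$ for such a subspace $C$, and $H'=\lim_{t\to0}t^\mu C$. This limit is graded. It is $N$-invariant, since $t^\mu Nt^{-\mu}=tN$.

By the hard Lefschetz theorem, $N^{m-2k}\colon H'^k\to H'^{m-k}$ is injective for $k\le m/2$. Therefore
$$\operatorname{tr}\mu|_{H'}=\sum_{k<m/2}\Big(\frac m2-k\Big)\big(\dim H'^{m-k}-\dim H'^k\big)\ge0,\tag{3.2}$$
with equality only if all these maps are isomorphisms.

*The point $t=\infty$.* Let $w=w_0+w_1t+\dots+w_\delta t^\delta$ be a Plücker vector of $H'(t)$ in $\bigwedge^\rho H$, without zeros in $\mathbb C$ and with $w_\delta\neq0$. Put $w_{-1}=0$, and let $U,\mu,\Gamma$ act on $\bigwedge^\rho H$ as derivations. Invariance means that
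$$t\,\partial_tw+tUw-\mu w=(ut+\beta)w$$
for some constants $u,\beta$. Indeed, the factor of proportionality has no poles in $\mathbb C$ and grows at most linearly.

The constant term gives $\beta=-\operatorname{tr}\mu|_{H'}$. The coefficients of $t^{\delta+1}$ and $t^\delta$ give
$$Uw_\delta=uw_\delta,\qquad(\delta-\beta)w_\delta=\mu w_\delta-(U-u)w_{\delta-1}.$$
By Lemma 3.1, $\mu w_\delta=(U-u)\Gamma w_\delta$. So $(\delta-\beta)w_\delta$ lies both in the kernel and in the image of the diagonalizable operator $U-u$, and it vanishes. We obtain
$$\delta+\operatorname{tr}\mu|_{H'}=0 .$$
Both terms are non-negative, so both are zero. Thus $H'(t)=H'$ is constant and graded, whence $M'(t)=H'$. Moreover equality holds in (3.2). ∎

*Proof of Theorem 1.1.* The semisimple locus is Zariski open and non-empty, so we may take $q_0$ real. Let $M'\subset M$ be a submodule. The connection has real coefficients, so conjugating coefficients gives another submodule $\overline{M'}$. Let $M''$ be the orthogonal of $\overline{M'}$ for the pairing (2.2). It is a submodule, of rank complementary to that of $M'$.

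The points $q_0$ and $\tau q_0$ are the points $t=\pm1$ of the curve of Proposition 3.2. Hence $M'$ has the same graded fibre $H'$ at both, and the fibre of $M''$ at $q_0$ is the Poincaré orthogonal of $\overline{H'}$.

By Proposition 3.2, $H'$ is spanned by the classes $N^ja$, where $a\in H'$ is homogeneous and primitive. The Hodge–Riemann relations then show that the Hermitian form $\int_Ya\cup\bar b$ is non-degenerate on $H'$. So $M'\cap M''$ vanishes at $q_0$, hence everywhere, and $M=M'\oplus M''$. ∎

## 4 Hypergeometric modifications

Fix a non-zero nef integral class $\ell$ and write $\theta:=\theta_\ell$. Let $\Sigma$ be the multiplicative set generated by the operators $\theta-k$, $k\in\mathbb Z$. It is an Ore set of $D$, and we denote the localization by $D_\Sigma$.

An element of a $D$-module is *torsion* if it is killed by an element of $\Sigma$. Torsion elements form a submodule. A series in $\mathcal S(A)$ is torsion exactly when $\ell\cdot d$ is bounded on its support.

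Define operators $g(k)$ on $A$, for $k\in\mathbb Z$, by
$$g(-1)=\mathbb 1,\qquad g(k)=(\ell+k)\,g(k-1).$$
For $k\ge0$ we have $g(k)=\ell(\ell+1)\cdots(\ell+k)$, which is $\ell$ times an invertible operator. For a series $F=\sum F_dq^{p+d}$ supported in $\ell\cdot d\ge0$, put
$$F':=\sum_d g(\ell\cdot d)F_d\,q^{p+d}.$$

**Lemma 4.1.** *Let $\mathcal M\subset\mathcal S(A)$ be normalized, semisimple, and generated by series $F_1,\dots,F_s$ supported in $\ell\cdot d\ge0$. Let $\mathcal M'$ be generated by $F_1',\dots,F_s'$. Then $\mathcal M'$ is torsion-free, and its localization is a semisimple $D_\Sigma$-module.*

*Proof.* By Lemma 2.2, the projections of $\mathcal M$ onto its simple summands act coefficient by coefficient. They therefore preserve the condition on supports and commute with $F\mapsto F'$. So $\mathcal M'$ is contained in the direct sum of the modules obtained from the summands, and it suffices to treat a simple $\mathcal M$.

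Multiplication of coefficients by $\ell$ is a $D$-linear map $\mathcal M\to\mathcal S(A)$. If it is zero, then $\mathcal M'=0$. So assume that it is injective.

*Step 1: $\mathcal M$ is torsion-free.* Otherwise every $F\in\mathcal M$ is torsion. The part $F_{[k]}$ of $F$ supported in $\ell\cdot d=k$ is then a polynomial in $\theta$ applied to $F$. Hence $\ell F_{[k]}=(\theta-k)F_{[k]}$ belongs to $\mathcal M$. So $\ell$ is an injective nilpotent endomorphism of $\mathcal M$, which is absurd.

*Step 2: $\mathcal M'$ is torsion-free.* Write an element of $\mathcal M'$ as
$$x=\sum_{i,\delta}q^\delta y_{i\delta}F_i',$$
where the $y_{i\delta}$ are polynomials in the $\theta_\xi$. Choose an integer $b$ with $b\ge\ell\cdot\delta$ for all $\delta$ which occur, and set
$$\chi:=\sum_{i,\delta}q^\delta y_{i\delta}\prod_{k=0}^{b-\ell\cdot\delta-1}(\theta-k)\,F_i\ \in\mathcal M .$$
The recursion for $g$ gives $x_d=g(\ell\cdot d-b)\chi_d$ for every $d$. If $x$ is torsion, then $\ell\chi_d=0$ for large $\ell\cdot d$, so $\ell\chi$ is torsion. Since $\ell\mathcal M\cong\mathcal M$, Step 1 gives $\chi=0$, and so $x=0$.

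*Step 3: localization.* Let $\mathcal S_\infty$ be the quotient of $\mathcal S(A)$ by the series on whose support $\ell\cdot d$ is bounded above. It is a $D_\Sigma$-module. By Steps 1 and 2, $\ell\mathcal M$ and $\mathcal M'$ embed in it, and their localizations are $D_\Sigma\ell\mathcal M$ and $D_\Sigma\mathcal M'$. The first of these is simple.

Let $\gamma$ be the automorphism of $\mathcal S_\infty$ which multiplies the $d$-th coefficient by $\prod_{k=1}^{\ell\cdot d}(\ell+k)$. It commutes with all $\theta_\xi$, and for $\ell\cdot\delta\ge0$ we have
$$\gamma\,q^\delta\gamma^{-1}=q^\delta\prod_{k=1}^{\ell\cdot\delta}(\theta+k).$$
Hence $\gamma D_\Sigma\gamma^{-1}=D_\Sigma$. As $F_i'=\gamma(\ell F_i)$, the module $D_\Sigma\mathcal M'=\gamma(D_\Sigma\ell\mathcal M)$ is simple. ∎

**Lemma 4.2.** *The dual of a torsion connection is torsion.*

*Proof.* Such a connection $T$ is the direct sum of the generalized eigenspaces of $\theta$. This makes it a finitely generated graded module over $\mathcal O$, where $\mathcal O$ is graded by $\ell\cdot d$. The nilpotent part of $\theta$ is an $\mathcal O$-linear nilpotent endomorphism of $T$. Therefore $\operatorname{Hom}_{\mathcal O}(T,\mathcal O)$ is graded, and $\theta-k$ is nilpotent on its part of degree $k$. ∎

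*Proof of Theorem 1.2.* We argue by induction on $r$. The class $c_1(Y)-\sum_{j<r}\ell_j$ is ample, so $\mathcal M:=M(Y;\ell_1,\dots,\ell_{r-1})$ is defined, and it is semisimple by induction. Its generators are supported on effective classes. Taking $\ell=\ell_r$ in Lemma 4.1, we get $\mathcal M'=M(Y;\ell_1,\dots,\ell_r)$.

The module $\mathcal M'$ has no non-zero torsion quotient. Indeed, by Lemma 4.2 and (2.3), the dual of such a quotient would be a torsion submodule of $\tau^*\mathcal M'$, which is torsion-free.

Let $\mathcal P\subset\mathcal M'$ be a submodule. By Lemma 4.1 the localization of $\mathcal P$ has a complement in that of $\mathcal M'$. Let $\mathcal Q$ be the intersection of this complement with $\mathcal M'$. Then $\mathcal P\cap\mathcal Q=0$, and $\mathcal M'/(\mathcal P\oplus\mathcal Q)$ is torsion. So $\mathcal M'=\mathcal P\oplus\mathcal Q$. ∎

## 5 From Jordan blocks to ramification

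**Lemma 5.1.** *Let $G=\sum p_kt^k\ne0$ generate a simple connection on $\mathbb C^*$, and consider the operator of lowest order annihilating $G$. Assume that:*

1. *it is regular at $0$, all its solutions belong to $\mathbb C[[t]][\log t]$, and its monodromy at $0$ has Jordan blocks of sizes $k_1,\dots,k_s$;*
2. *one solution has the form $G\log t+h$, with $h\in\mathbb C[[t]]$;*
3. *it has unramified exponential type at $\infty$.*

*Then the operator of lowest order annihilating $\sum k!\,p_kt^k$ is Fuchsian, and its local system is irreducible and non-trivial. Its monodromy at $t=0$ is unipotent, with blocks of sizes $k_i-1$. Its ramification defect is the number of indices $i$ with $k_i=1$.*

For the proof see Appendix A.

**Proposition 5.2.** *Let $X$ be a Fano manifold of dimension $n$. Suppose we are given:*

* *a semisimple normalized module $\mathcal M$ of series in one variable, with coefficients in $(A,N)$;*
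* *an $N$-invariant subspace $B=B^0\oplus\dots\oplus B^n$ of $A$, on which $N$ has degree one, such that $\dim B^0=1$ and $N^{n-2k}\colon B^k\to B^{n-k}$ is an isomorphism for all $k\le n/2$;*
* *an element $\Phi=t^N\sum_{k\ge0}\Phi_kt^k$ of $\mathcal M$, with all $\Phi_k\in B$, whose $B^0$-component is $\exp(\alpha t)G_X(t)$ times a generator of $B^0$.*

*Then points 1–4 of Theorem 1.3 hold, with $b_k=\dim B^k$.*

*Proof.* The operator $N$ on $B$ has $b_k-b_{k-1}$ Jordan blocks of size $n+1-2k$, for $0\le k\le n/2$, and no others. In particular it has exactly one block of size $n+1$.

The submodule generated by $\Phi$ is a direct summand of $\mathcal M$. Write it as a sum of simple modules $\mathcal N_\nu$, and write $\Phi=\sum\Phi^\nu$ accordingly. By Lemma 2.2, the $\mathcal N_\nu$ correspond to $N$-invariant subspaces $B_\nu\subset B$ whose sum is an $N$-direct summand of $A$, hence of $B$. So the Jordan blocks of the $B_\nu$ are among those of $B$.

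Since $N^n\Phi_0\ne0$, one of these subspaces, say $B_0$, has a block of size $n+1$. The operator $N^n$ vanishes on all the others.

The coordinate along $B^0$ has the form $\omega\circ N^n$, for a linear form $\omega$ on $B$. Therefore
$$G:=\exp(\alpha t)G_X=\omega N^n\Phi=\omega N^n\Phi^0 .$$
As $\mathcal N_0$ is simple, it is isomorphic to the connection generated by $G$. The solutions are the linear forms on $B_0$ applied to $\Phi^0$, and they belong to $\mathbb C[[t]][\log t]$. Since $N^{n+1}B=0$, the solution $\omega N^{n-1}\Phi^0$ has the form $G\log t+h$.

These properties, and the Jordan type at $0$, are unchanged by multiplication by $\exp(-\alpha t)$. By Theorem 2.6, Lemma 5.1 thus applies to $G_X$, and the $k_i$ are the sizes of the Jordan blocks of $N$ on $B_0$.

All the $k_i$ are congruent to $n+1$ modulo 2. So none equals 1 if $n$ is odd, and at most $b_{n/2}-b_{n/2-1}$ of them equal 1 if $n$ is even. ∎

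Taking $Y=X$, $B=H$ and $\Phi=S(1)$, we obtain the following.

**Corollary 5.3.** *Let $X$ be any Fano manifold whose anticanonical quantum connection on $\bigoplus_kH^{k,k}(X)$ is semisimple. Then points 1–4 of Theorem 1.3 hold, with $b_k=h^{k,k}(X)$.*

## 6 First application: complete intersections

*Proof of Theorem 1.3 in case (a).* Let $\ell_1,\dots,\ell_r$ be the first Chern classes of the summands of $E$, so that $n=m-r$. We have $e\ne0$, because $\int_Yec^n=(-K_X)^n>0$.

By Theorems 1.1 and 1.2, $M(Y;\ell)$ is semisimple. By Theorem 2.5, so is its restriction $\mathcal M$ to the curve $q^d=t^{c\cdot d}$.

Take $B=A=eH$, with $B^k=eH^k$ and $N=c$. The Lefschetz property of $B$ is Theorem 2.4. Let $\Phi$ be the restriction of $eI(1)$. By Theorem 2.3, its $B^0$-component is $\exp(\alpha t)G_X(t)\,e$. Proposition 5.2 concludes the proof. ∎

## 7 Second application: zero loci in products of Grassmannians

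Let $Y=\prod_aG(k_a,n_a)$, and let $E$ and $X$ be as in case (b). Put
$$\mathbb P:=\prod_a(\mathbb P^{n_a-1})^{k_a},\qquad W:=\prod_a\mathfrak S_{k_a},\qquad\Delta:=\prod_a\prod_{i<j}(x_{a,i}-x_{a,j}),$$
where the $x_{a,i}$ are the hyperplane classes of $\mathbb P$. Let $\delta$ be the degree of $\Delta$.

The weights $\ell_1,\dots,\ell_r$ of the representation defining $E$ are non-negative combinations of the $x_{a,i}$, hence nef classes on $\mathbb P$. The classes $e=\prod\ell_j$ and $c=c_1(\mathbb P)-\sum\ell_j$ are $W$-invariant. The class $c$ is ample, because it has the same coefficients as $c_1(Y)-c_1(E)$. Note that $\dim\mathbb P-r=n+2\delta$.

From now on $H$ and $I$ refer to $\mathbb P$. Let $\Delta(\theta)$ be obtained from $\Delta$ by replacing each $x_{a,i}$ with $\theta_{x_{a,i}}$. Let $\kappa$ be the curve
$$q^d=\epsilon(d)\,t^{c\cdot d},\qquad\epsilon(d)=(-1)^{\sum_{a,i}(k_a-1)d_{a,i}} .$$

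We use the abelian/non-abelian correspondence in two forms.

1. Multiplication by $\Delta$ identifies $H^\bullet(Y)$ with the anti-invariant part of $H$. The cohomology of $Y$ acts through symmetric polynomials in the $x_{a,i}$, and $c_{\rm top}(E)$ acts as $e$ [Ma].
2. The restriction of $\Delta(\theta)I(1)$ to $\kappa$ is anti-invariant, and its component of degree $\delta$ is $\exp(\alpha t)G_X(t)\,\Delta$ for some constant $\alpha$ [CKS, Kal].

*Proof of Theorem 1.3 in case (b).* The quantum cohomology of $\mathbb P$ is semisimple, and $e\ne0$ by (1). By Theorems 1.1, 1.2 and 2.5, $\mathcal M:=\kappa^*M(\mathbb P;\ell)$ is semisimple. Its coefficient space is $A=eH$, with $N=c$.

Let $B$ be the anti-invariant part of $A$, and put $B^k:=B\cap eH^{k+\delta}$. By (1), $B^k\cong c_{\rm top}(E)\cup H^{k,k}(Y)$, and $B^0$ is spanned by $e\Delta\neq0$.

Since $c$ and $e$ are $W$-invariant, the isomorphisms of Theorem 2.4 restrict to the anti-invariant parts. They give $c^{\,n-2k}\colon B^k\xrightarrow{\sim}B^{n-k}$.

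Let $\Phi$ be the restriction of $\Delta(\theta)\,eI(1)\in M(\mathbb P;\ell)$. By (2), its coefficients lie in $B$ and its $B^0$-component is $\exp(\alpha t)G_X(t)\,e\Delta$. We conclude by Proposition 5.2. ∎

## 8 A note on the exact value of the defect

**Proposition 8.1.** *Suppose that the quantum cohomology of $X$ is semisimple at $q=1$. Let $H_0\subset H$ be the smallest graded subspace which contains $1$ and is invariant under $c_1(X)\star$. Then $L_X$ has order $\dim c_1(X)\cup H_0$. If $n$ is even,*
$$\operatorname{def}(X)=\dim H_0^{n/2}-\dim H_0^{n/2-1}.$$

*Proof.* By Proposition 3.2, the simple module $\mathcal N_0$ in the proof of Proposition 5.2 is a constant graded subspace $H'$, invariant under $U$. It has a Jordan block of size $n+1$, so it contains $1$, and therefore it contains $H_0$. But $H_0$ defines a subconnection of (3.1). Hence $H'=H_0$, and the claims follow from Lemma 5.1. ∎

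**Example 8.2.** For $G(2,4)$ the operator $c_1\star$ has $0$ as a double eigenvalue. The space $H_0$ is spanned by $1,\ \sigma_1,\ \sigma_2+\sigma_{1,1},\ \sigma_{2,1},\ \sigma_{2,2}$. So $L_X$ has order 4 and is extremal.

For the blow-up of $\mathbb P^2$ at a point, the component of degree one of $c_1\star c_1$ is the class of the exceptional curve. So $H_0=H$, and $L_X$ has order 2 and defect 1. This agrees with the computation in [CCGGK].

**Example 8.3.** Let $X=\prod_i\mathbb P^{a_i}$, with the $a_i$ pairwise distinct. The homogeneous components of $c_1\star$ are $N$ and multiples of the operators $E_i$. Here $E_i$ acts on the $i$-th factor only, sending the point class to $1$ and killing the other powers of the hyperplane class.

The products
$$(\operatorname{ad}N)^kE_i\circ(\operatorname{ad}N)^{2a_i}E_i\circ(\operatorname{ad}N)^lE_i,\qquad0\le k,l\le a_i,$$
are non-zero multiples of all the matrix units of the $i$-th factor. Hence $H_0=H$, and the bound of Theorem 1.3 is attained.

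By the Clebsch–Gordan rule, $\mathbb P^a\times\mathbb P^{a+1}\times\mathbb P^{a+2}\times\mathbb P^{a+3}$ has defect $a+1$. So in even dimension the defect has no bound independent of $X$.

## A Proof of Lemma 5.1

Let $\mathcal W=\mathbb C\langle t,\partial_t\rangle$ and $\mathcal G:=\mathcal WG$. Let $\mathcal N$ be the simple connection generated by $G$.

By assumption 1, $G$ belongs to the Deligne lattice of $\mathcal N$ at $0$, the one with nilpotent residue. This lattice generates the minimal extension of $\mathcal N$ to $\mathbb C$, which is a simple $\mathcal W$-module. Hence $\mathcal G$ is that minimal extension. In particular, $t$ is injective on $\mathcal G$, we have $\dim\mathcal G/t\mathcal G=s$, and the vanishing cycles of $\mathcal G$ at $0$ have Jordan blocks of sizes $k_i-1$.

Let $\widehat{\mathcal G}$ be the Fourier transform of $\mathcal G$, defined by $\lambda=\partial_t$ and $\partial_\lambda=-t$. It is simple as well. A direct check shows that the formulae
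$$t^k\log t\mapsto k!\,\lambda^{-k-1},\qquad t^{-k-1}\mapsto\frac{(-\lambda)^k}{k!}\qquad(k\ge0)$$
define a map
$$\big(\mathbb C[[t]]\log t+\mathbb C((t))\big)\big/\mathbb C[[t]]\longrightarrow\mathbb C((\lambda^{-1}))$$
which intertwines $\partial_t$ with $\lambda$, and $t$ with $-\partial_\lambda$.

The solution of assumption 2 therefore defines a non-zero homomorphism $\widehat{\mathcal G}\to\mathbb C((\lambda^{-1}))$, which sends the generator to
$$\varphi=\sum k!\,p_k\lambda^{-k-1}.$$
So $\varphi$ generates a module isomorphic to $\widehat{\mathcal G}$. The series $\sum k!\,p_kt^k$ is $\lambda\varphi$ written in the variable $1/\lambda$. Hence its local system $\mathbb V$ is the local system of solutions of $\widehat{\mathcal G}$.

We now use the stationary phase formula [Mal]. By assumption 3, $\widehat{\mathcal G}$ is regular at all finite points. The only finite singularity of $\mathcal G$ is the regular one at $0$, and its slopes at $\infty$ are at most one. So $\widehat{\mathcal G}$ is regular at $\lambda=\infty$, and its nearby cycles there are the vanishing cycles of $\mathcal G$ at $0$.

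This proves that the operator is Fuchsian, and it gives the stated monodromy at $\lambda=\infty$. Being simple and regular, $\widehat{\mathcal G}$ is the minimal extension of an irreducible local system.

Finally, we compute the Euler characteristic of the de Rham complex of $\widehat{\mathcal G}$ on $\mathbb C$, algebraically and topologically:
$$-s=\dim\ker\partial_\lambda-\dim\operatorname{coker}\partial_\lambda=\operatorname{rank}\mathbb V-\sum_{\lambda\ne\infty}\operatorname{rank}(T_\lambda-\mathbb 1).$$
In particular $\mathbb V$ is non-trivial. At $\lambda=\infty$ we have
$$\operatorname{rank}(T_\infty-\mathbb 1)=\operatorname{rank}\mathbb V-\#\{i:k_i\ge2\}.$$
Combining the two formulae, the defect is $s-\#\{i:k_i\ge2\}=\#\{i:k_i=1\}$. ∎
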